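\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{application}{Application}

\newcommand{\IP}{I\!P}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\N}{\mathbb N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\epf}{\quad$\square$\bigskip}

\begin{document}

\begin{center}
{\bf\large The Strength Of The Isomorphism Property\\ For A Single Theory}%
\footnote{{\em Mathematics Subject Classification} Primary 03C50, 03H05.
Secondary 03C45, 03H15.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Jin and Shelah proved that the isomorphism property holds exactly when all
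internally presented models realize all consistent second--order types. In
\S 2 we show that the colored models of one theory $T$ can take the place of
all models if and only if $T$ is not monadically NIP. The main step is to
build arbitrarily saturated nonstandard universes in which the isomorphism
property fails, although it holds for every NIP model. In \S 3 we treat models
without colors. The isomorphism property follows from its restriction to
models of true arithmetic, but not from its restriction to atomic Boolean
algebras.
\end{quote}

\section{Introduction}

Throughout, $V=\bigcup_nV_n$ is a superstructure over a set containing $\N$,
and ${}^*V$ is a nonstandard universe over $V$ in the sense of [CK, \S 4.4].
A model is {\em internally presented} if its base set and the interpretation
of each of its symbols are internal. For an infinite cardinal $\kappa$,
Henson's {\em $\kappa$--isomorphism property} $\IP_\kappa$ [H] is the
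following statement about ${}^*V$:

\begin{quote}
elementarily equivalent internally presented models, in a language with fewer
than $\kappa$ symbols, are isomorphic.
\end{quote}

A {\em second--order type} for an $\mathcal L$--model $\fA$ is a set
$\Gamma(X)$ of sentences in $\mathcal L$ and one new predicate symbol $X$. It
is {\em consistent with} $\fA$ if $\Gamma(X)\cup\Th(\fA)$ has a model. It is
{\em realized} in $\fA$ if some interpretation of $X$, internal or not, makes
it true. Jin and Shelah [JS] proved, for regular $\kappa<\beth_\omega$, that
$\IP_\kappa$ holds if and only if every internally presented model with fewer
than $\kappa$ symbols realizes every type consistent with it. Schmerl [Sc1]
removed the restriction on $\kappa$. He also proved that $\IP_\kappa$ is
equivalent to $\IP_{\aleph_0}$ together with $\kappa$--saturation, which Jin
[J] had shown for $\kappa=\aleph_1$. Later Di Nasso [D] found an equivalent
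combinatorial principle about generic filters; see also [DH].

Both sides of the Jin--Shelah equivalence refer to all internally presented
models. In practice one uses the property for models of a particular kind, such
as linear orders, graphs, fields or algebras of sets. It is natural to ask
which kinds of models already carry its full strength.

The purpose of this paper is to answer this question for the models of any
theory $T$ in a finite language, when the models may be colored by finitely
many unary predicates. The dividing line is monadic NIP, which goes back to
Baldwin and Shelah [BS]. If $T$ is not monadically NIP, then in a
$\kappa$--saturated universe it is enough for $\IP_\kappa$ that the colored
models of $T$ realize single sentences with $X$ unary. If $T$ is monadically
NIP, then even the realization of all types in these models is not enough. The
second statement is the harder one. We derive it from a universe in which the
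isomorphism property holds for all NIP models at once, and yet fails in
general. That construction uses indiscernibles, as does Schmerl's construction
of resplendent models in [Sc2]. The independence property was used by Shelah
[Sh] to obtain non-isomorphic ultrapowers in forcing extensions. Our results
are theorems of ZFC.

In \S 3 we dispense with the colors. We show that $\IP_\kappa$ is equivalent
to $\kappa$--saturation together with the uniqueness of the internally
presented model of true arithmetic. We find the hereditary classes of graphs
which carry the full strength. Finally we show that atomic Boolean algebras do
not carry it, although they have the independence property.

Our model theory follows [CK] and, for NIP, [Si]. The letters $\IP$ always
stand for the isomorphism property. A model is {\em NIP} if no formula has the
independence property in its theory. A universe is {\em $\kappa$--saturated} if
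every family of fewer than $\kappa$ internal sets with the finite intersection
property has nonempty intersection. Thus every universe is
$\aleph_0$--saturated.

\section{Characterization of the theories that suffice}

A {\em colored model} of a theory $T$ is an expansion of a model of $T$ by
finitely many unary predicates. The theory $T$, which need not be complete, is
{\em monadically NIP} if all its colored models are NIP.

\bigskip

\noindent{\bf Main Theorem}\quad{\em Let $\kappa$ be an infinite cardinal and
let $T$ be a theory in a finite language. Consider these statements about
${}^*V$:

(1) $\IP_\kappa$.

(2) Every internally presented model with fewer than $\kappa$ symbols realizes
every second--order type consistent with it.

(3) Any two elementarily equivalent internally presented colored models of $T$
are isomorphic.

(4) Every internally presented colored model of $T$ realizes every single
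sentence $\varphi(X)$, with $X$ unary, that is consistent with it.

\noindent If $T$ is not monadically NIP, then (1)--(4) are equivalent in every
$\kappa$--saturated nonstandard universe. If $T$ is monadically NIP, then there
is a $\kappa$--saturated nonstandard universe in which (3) and (4) hold and
$\IP_{\aleph_0}$ fails.}

\bigskip

The equivalence of (1) and (2) is the theorem of [JS] and [Sc1], and (1)
trivially implies (3). That (3) implies (4) follows from the argument of [JS,
Theorem 1], which we record for later use.

\begin{quote}
(R)\quad Let $\fA$ be internally presented in a finite language. If every
internally presented model of $\Th(\fA)$ is isomorphic to $\fA$, then $\fA$
realizes every type consistent with it.
\end{quote}

\noindent Indeed, take a countable model $(\fB,S)\in V$ of
$\Th(\fA)\cup\Gamma(X)$ and carry ${}^*S$ along an isomorphism from ${}^*\fB$
to $\fA$. What remains of the Main Theorem is contained in Theorems 1 and 2
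below.

We begin with some notation. Let $D$ be a nonempty internal set and let
$c\in{}^*\N$. The model $\fS(D,c)$ consists of $D$ and, disjointly, the
internal sequences from $D$ of length at most $c$. It has a predicate for $D$,
the relation ``$s$ is an initial segment of $s'$'', and the relation ``$d$
occurs in $s$''. We use the same notation for standard $D$ and $c$ in $V$. Let
$\chi(X)$ be the sentence saying that $X$ is a set of sequences, that $X$ is
linearly ordered by the initial segment relation, and that every element of $D$
occurs in a member of $X$. Such an $X$ is an {\em exhaustive chain of height
$c$} for $D$. Consider the statement

\begin{quote}
(C)\quad every nonempty internal set has an exhaustive chain of height $c$,
for every infinite $c\in{}^*\N$.
\end{quote}

\noindent It is enough to check (C) for the sets ${}^*V_n$. For if
$D\subseteq D'$, a chain for $D'$ gives one for $D$ when the entries outside
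$D$ are replaced by a fixed element of $D$. Statement (C) is a principle of the
same kind as Di Nasso's, and we do not claim the next lemma as new.

\begin{lemma}
(a) If $c$ is infinite and a copy of $\fS(D,c)$ is definable without parameters
in a model $\fA$ with a finite language, then the translation of $\chi(X)$ is
consistent with $\fA$.

(b) $\IP_{\aleph_0}$ implies (C).

(c) In a $\kappa$--saturated universe, (C) implies $\IP_\kappa$.
\end{lemma}

\pf (a) Let $\fA_0\prec\fA$ be countable, and let $d_1,d_2,\ldots$ list the
elements of $D$ in $\fA_0$. By elementarity we can choose in $\fA_0$ sequences
$s_k$ of length $k$ such that $s_{k+1}$ extends $s_k$ and $d_k$ occurs in
$s_k$. Then $\{s_k:k\geq1\}$ realizes $\chi(X)$ in $\fA_0$.

(b) Apply (a) and (R) to $\fS(D,c)$.

(c) Let $\fA\equiv\fB$ be internally presented in a language $\mathcal L$ with
$|\mathcal L|<\kappa$. We may assume that $\mathcal L$ is relational and that
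the base sets $A,B$ are disjoint. Let $\mathcal L_0\subseteq\mathcal L$ be
finite and let $k\in\N$. By transfer of the Ehrenfeucht--Fra\"\i ss\'e theorem,
the second player has an internal winning strategy in the game of length $k$
on the $\mathcal L_0$--reducts. Now use overspill if $\kappa=\aleph_0$, and
saturation otherwise. We get an infinite $c$ and an internal strategy for the
game of length $c$ whose plays preserve equality and every relation of
$\mathcal L$. Let $X$ be an exhaustive chain of height $c$ for $A\cup B$. Read
each $s\in X$ as a sequence of moves of the first player. The strategy answers
it with a partial isomorphism $p_s$. The $p_s$ form a chain, and their union is
an isomorphism from $\fA$ onto $\fB$.\epf

\begin{theorem}
Suppose that $T$ is not monadically NIP and that ${}^*V$ is
$\kappa$--saturated. Then statement (4) of the Main Theorem implies
$\IP_\kappa$.
\end{theorem}

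\pf By a theorem of Baldwin and Shelah ([BS]; see [BL1, Theorem 1.1]), some
colored model $\fM$ of $T$ admits coding. This means that $\fM$ has infinite
subsets $A,B,C$ and a formula whose restriction to $A\times B\times C$ is the
graph of a bijection $\pi:A\times B\to C$. After adding colors, $A,B,C$ and
$\pi$ are definable without parameters.

Fix $n$ and an infinite $c$. Choose $m$ so that $\fS({}^*V_n,c)$ has an
internal copy whose base set is contained in ${}^*V_m$. By the
L\"owenheim--Skolem theorems we may assume that $|A|=|B|=|\fM|=|V_m|$ and that
$\fM\in V$. Place an internal copy of $\fS({}^*V_n,c)$ on a subset of ${}^*A$,
and fix an internal bijection $h:{}^*A\to{}^*B$. Add to ${}^*\fM$ colors for
the base set of the copy, for its unary predicate, and for the sets
\[\{{}^*\pi(a,h(a')):R(a,a')\},\]
where $R$ is equality on ${}^*A$ or one of the two binary relations of the
copy. The first of these sets makes $h$ definable, and then the others make the
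two relations definable. By Lemma 1(a) and (4), the copy has an exhaustive
chain. Hence (C) holds, and Lemma 1(c) applies.\epf

The other half of the Main Theorem needs some preparation. Let $\fV$ be the
model with base set $V$ which has a symbol for every element of $V$ and for
every relation and function on $V$. Suppose $M\succ\fV$ has an infinite
integer. The elements of $M$ which lie in some $V_n^M$ form, after a collapse,
a nonstandard universe, the {\em bounded part} of $M$ [CK, \S 4.4]. An
internally presented model $\fA$ is given by a family of elements of $M$, its
{\em codes}. These define a model $\fA^{M'}\succ\fA^M$ in every $M'\succ M$.
Since $\fV$ has Skolem functions, every subset of $M$ which contains $V$ and is
closed under the functions is an elementary submodel.

Fix an infinite cardinal $\kappa$ and put $\Lambda=\kappa^{++}$. The elements
of $\Lambda\times\mathbb Q$ are called {\em points}, and the sets
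$\{\xi\}\times\mathbb Q$ are called {\em lines}. An {\em interval} is a
nonempty open interval of a line. Let $G$ be the group of permutations of the
points which act on every line as an order automorphism, and as the identity on
all but finitely many lines. For an interval $J$, let $G[J]$ consist of the
elements of $G$ which move only points of $J$.

Let $x$ be an element of a set on which $G$ acts. A {\em support} of $x$ is a
set $S$ of points such that

(i) $S$ meets at most $\kappa$ lines, each in a finite set, and

(ii) $x$ is fixed by the pointwise stabilizer $G_{(S)}$ of $S$.

\noindent We say that $x$ {\em ignores} a point $p$ if $G[J]$ fixes $x$ for
some interval $J\ni p$. Clearly $x$ ignores every point outside a support of
$x$.

A {\em free model} is a model $M\succ\fV$ with an action of $G$ by
automorphisms, an infinite integer $c$ fixed by $G$, and integers $a_p$ indexed
by the points, such that

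(F1) $ga_p=a_{gp}$ for all $g$ and $p$, and every element of $M$ has a support;

(F2) no small set contains $a_p$ for all $p$ in an interval.

\noindent Here a {\em small set} is an element of $M$ which, in the sense of
$M$, is a set with at most $c$ members. Since $G[J]$ is transitive on $J$,
condition (F2) implies:
\[\mbox{a small set which ignores $p$ does not contain $a_p$.}\]
An {\em extension} of a free model is an elementary extension which is free,
with the same $c$ and $a_p$, and with an action extending the old one. The
union of a chain of extensions is again free.

\begin{theorem}
For every infinite cardinal $\kappa$ there is a $\kappa$--saturated nonstandard
universe in which

(a) any two elementarily equivalent internally presented NIP models with at
most $\kappa$ symbols are isomorphic, and

(b) $\IP_{\aleph_0}$ fails.
\end{theorem}

\pf The elements $a_p$ will witness the failure of (C). Our task is to add the
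isomorphisms required by (a) without losing (F2). The first claim says which
new elements can be added safely.

\bigskip

{\bf Claim 1:}\quad Free models exist. Moreover, let $M$ be free, let $Y$ be a
set of new constants on which $G$ acts, each having a support, and let $\Sigma$
be a $G$--invariant set of sentences with constants from $M\cup Y$. Assume:

\begin{quote}
for all finite $\Sigma_0\subseteq\Sigma$ and all finite sets $F$ of points,
$\Sigma_0$ can be satisfied in $M$ so that the value of each $y\in Y$ occurring
in it ignores every point of $F$ that $y$ ignores.
\end{quote}

\noindent Then $\Sigma$ is satisfied in an extension of $M$ by an
interpretation of $Y$ that commutes with $G$.

Proof of Claim 1:\quad We prove the second statement first. Add to $\Sigma$ the
elementary diagram of $M$ and all sentences
\[\mbox{``if $\tau(\bar z)$ is small, then $a_p\notin\tau(\bar z)$''},
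\tag{$*$}\]
where $\tau$ is a function symbol and $\bar z$ is a tuple from $M\cup Y$ which
ignores $p$. The resulting theory is $G$--invariant. Given a finite part of it,
let $F$ consist of the points $p$ in its sentences $(*)$. Choose values as in
the assumption, and give the value $0$ to the remaining constants of $Y$. In
each of these sentences $(*)$ the value of $\tau(\bar z)$ ignores $p$, so the
sentence is true in $M$. Thus the theory is consistent.

The group $G$ acts on the nonempty compact space of completions of this theory.
It is generated by commuting copies of $\mathrm{Aut}(\mathbb Q,<)$, one for
each line. Each copy acts continuously for the topology of pointwise
convergence, because supports are finite in each line. By Pestov's form of
Ramsey's theorem [P], every continuous action of $\mathrm{Aut}(\mathbb Q,<)$ on
a nonempty compact Hausdorff space has a fixed point. The set of completions
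fixed by some of the copies is closed and invariant under the others. So any
finitely many copies have a common fixed point, and by compactness some
completion is fixed by $G$.

Let $M'\succ M$ be the model formed by the closed terms of this completion.
Then $g\tau(\bar z)=\tau(g\bar z)$ defines an action of $G$ on $M'$ by
automorphisms, and a support of $\bar z$ is a support of $\tau(\bar z)$. Every
interval has a point outside that support, so $(*)$ gives (F2).

To get a first free model, argue in the same way over $\fV$, with new constants
$c$ and $a_p$. Use the sentences $c\in\N$, $c>n$ for $n\in\N$, $a_p\in\N$, and
the sentences $(*)$ in which $a_p$ is not an entry of $\bar z$. To satisfy
finitely many of these, interpret $c$ as a large standard integer and choose
the $a_p$ independently and uniformly from $\{1,\ldots,R\}$. Each sentence
$(*)$ fails with probability at most $c/R$, so some choice works when $R$ is
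large. This proves Claim 1.

\bigskip

Now let $M$ be free and let $\fA=\fA^M$ be a NIP model whose codes have a
common support $S_0$. A {\em box} of dimension $m$ is a product
$J=J_1\times\cdots\times J_m$ of pairwise disjoint intervals which miss $S_0$.
The group $G[J]=\prod_iG[J_i]$ is transitive on $J$ and acts on $\fA$ by
automorphisms. A function $b$ from $J$ to tuples of $\fA$ is {\em equivariant}
if $b(gt)=gb(t)$ for all $g\in G[J]$ and $t\in J$. An {\em $N$--grid} in $J$ is
a set $E_1\times\cdots\times E_m\subseteq J$ with $|E_i|=N$ for all $i$.

A {\em problem} of dimension $m$ is a formula $\varphi(y_1,\ldots,y_r,z)$ in
the language of $\fA$, where $z$ is a tuple, together with sets
$U_1,\ldots,U_r\subseteq\{1,\ldots,m\}$. Let $E\subseteq J$ be a grid or a box.
A {\em solution over $b$ on $E$} is a tuple of functions $y_j:E\to\fA$ such
that $y_j(t)$ depends only on $(t_i)_{i\in U_j}$ and
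\[\fA\models\varphi(y_1(t),\ldots,y_r(t),b(t))\quad\mbox{for all }t\in E.\]
The existence of a solution on an $N$--grid is expressed by one first--order
formula about the values of $b$ on the grid. This formula depends only on the
problem and on $N$.

The next claim is the only place where NIP is used. We use it in the following
form [Si, \S 2.1]. For every formula $\psi(\bar u,\bar z)$ there is a $k$ such
that, for any $\bar u$ and any indiscernible sequence
$(\bar z_x)_{x\in\mathbb Q}$, there are no
$x_1<x_1'<\cdots<x_k<x_k'$ with $\psi(\bar u,\bar z_{x_l})$ and
$\neg\psi(\bar u,\bar z_{x'_l})$ for all $l$.

\bigskip

{\bf Claim 2:}\quad For every problem there is an $N$ with the following
property. If $J$ is a box, $b$ is equivariant on $J$, and there is a solution
over $b$ on some $N$--grid in $J$, then there is an equivariant solution over
$b$ on some box $J'\subseteq J$ of the same dimension.

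Proof of Claim 2:\quad We use induction on the dimension. In dimension $0$ a
box is a singleton, and there is nothing to prove. Consider a problem of
dimension $m+1$. Write its formula as $\varphi(u,v,z)$, where $u$ lists the
$y_j$ with $m+1\notin U_j$ and $v$ lists the others. In the two problems of
dimension $m$ below, each unknown keeps its set $U_j\cap\{1,\ldots,m\}$.

The {\em first problem} has the formula $\varphi$, with unknowns $v$ and
parameters $(u,z)$. Let $q$ be the number that the induction hypothesis gives
for it. Let $\psi(\bar u,\bar z)$ say that it has a solution on a $q$--grid on
which the parameters take the values $\bar u,\bar z$. Choose $k$ for $\psi$ as
above. The {\em second problem} has the formula
\[\bigwedge_{l=1}^k\varphi(u,v^l,z^l),\]
with unknowns $u,v^1,\ldots,v^k$ and parameters $z^1,\ldots,z^k$. Let $N$ be at
least $k$, and at least the number that the induction hypothesis gives for the
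second problem.

Let $b(t,x)$ be equivariant on a box $J\times K$, where $J$ has dimension $m$,
and suppose there is a solution over $b$ on an $N$--grid. Choose
$x_1<\cdots<x_k$ from the last factor of that grid. The second problem then has
a solution on an $N$--grid in $J$, over the equivariant function
$t\mapsto(b(t,x_l))_{l\leq k}$. So it has an equivariant solution
$u(t),v^1(t),\ldots,v^k(t)$ on some box $J'\subseteq J$.

Fix a $q$--grid $E\subseteq J'$, and put
\[\bar u=(u(t))_{t\in E},\qquad\bar z_x=(b(t,x))_{t\in E}\quad(x\in K).\]
Since $g\bar z_x=\bar z_{gx}$ for $g\in G[K]$, the sequence
$(\bar z_x)_{x\in K}$ is indiscernible in $\fA$. The function $v^l$ shows that
$\psi(\bar u,\bar z_{x_l})$ holds. Let $S$ be a support of $\bar u$, and choose
$x'_l\in K\smallsetminus S$ with $x_1<x_1'<\cdots<x_k<x_k'$. By the choice of
$k$, one of these points, say $x^*$, satisfies $\psi(\bar u,\bar z_{x^*})$.

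Thus the first problem has a solution on $E$ over the function
$t\mapsto(u(t),b(t,x^*))$, which is equivariant on $J'$. So it has an
equivariant solution $v(t)$ on some box $J''\subseteq J'$. Fix $t^0\in J''$.
Choose an interval $K'\subseteq K$ around $x^*$ which misses $S$, and which
meets some support of $v(t^0)$ in at most the point $x^*$. The group $G[K']$
commutes with $G[J']$, and $u,v$ are equivariant. Hence $G[K']$ fixes every
$u(t)$, and the stabilizer of $x^*$ in $G[K']$ fixes every $v(t)$. We may
therefore define
\[u(t,gx^*)=u(t),\qquad v(t,gx^*)=gv(t)\qquad(t\in J'',\ g\in G[K']).\]
Applying $g$ to $\varphi(u(t),v(t),b(t,x^*))$ shows that this is an equivariant
solution of the given problem on $J''\times K'$. This proves Claim 2.

\bigskip

{\bf Claim 3:}\quad Let $M$ be free. Let $\fA\equiv\fB$ be NIP models whose
codes have a common support $S_0$, and put $H=G_{(S_0)}$. Let $f$ be a partial
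elementary map from $\fB^M$ to $\fA^M$ which has an $H$--invariant domain and
commutes with $H$. Then, for some extension $M'$ of $M$, the map $f$ extends to
an elementary embedding of $\fB^M$ into $\fA^{M'}$ that commutes with $H$.

Proof of Claim 3:\quad Introduce constants $[g,y]$ for $g\in G$ and
$y\in\fB^M$, and identify $[gh,y]$ with $[g,hy]$ for $h\in H$. Let $G$ act by
$g'[g,y]=[g'g,y]$. If $S\supseteq S_0$ is a support of $y$, then $gS$ is a
support of $[g,y]$. Write $g\fA$ for the model whose codes are the images under
$g$ of those of $\fA$. Let $\Sigma$ consist of the sentences
\[\mbox{``}g\fA\models\varphi([g,y_1],\ldots,[g,y_r],gf(\bar b))\mbox{''},\]
where $g\in G$, the tuple $\bar b$ is from the domain of $f$, and
$\fB^M\models\varphi(y_1,\ldots,y_r,\bar b)$. These sentences include the
assertion that the arguments lie in $g\fA$. The set $\Sigma$ is
$G$--invariant. Once Claim 1 applies, $y\mapsto[1,y]$ is the required
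embedding.

Let us check the assumption of Claim 1. Elements $g$ in the same coset of $H$
give the same sentences, and different cosets use disjoint sets of constants.
So we may treat one coset at a time. After applying $g^{-1}$ and taking a
conjunction, we have to satisfy a single sentence with $g=1$ and with distinct
$y_1,\ldots,y_r$. Let $F$ be a finite set of points. The constants $[1,y_j]$
ignore no point of $S_0$, so only
$F\smallsetminus S_0=\{p_1,\ldots,p_m\}$ matters. Put
\[U_j=\{i:y_j\mbox{ does not ignore }p_i\}.\]
If $[1,y_j]$ ignores $p_i$, then $i\notin U_j$. It therefore suffices to find
$y_1',\ldots,y_r'$ with $\fA^M\models\varphi(\bar y',f(\bar b))$ such that
$y_j'$ ignores $p_i$ whenever $i\notin U_j$.

Let $S\supseteq S_0$ be a support of $\bar y$ and $\bar b$. Choose pairwise
disjoint intervals $J_i\ni p_i$ so small that $J_i\cap S\subseteq\{p_i\}$, and
that $G[J_i]$ fixes $y_j$ whenever $i\notin U_j$. Let $J=\prod_iJ_i$ and
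$p=(p_1,\ldots,p_m)$. The equations
\[\bar y(gp)=g\bar y,\qquad\bar b(gp)=g\bar b\qquad(g\in G[J])\]
define equivariant functions on $J$. Moreover, $\bar y(t)$ is a solution in
$\fB^M$, over $\bar b(t)$, of the problem given by $\varphi$ and the $U_j$.
Since $f$ is elementary, the same problem has a solution in $\fA^M$ over the
equivariant function $f(\bar b(t))$, on every grid in $J$. By Claim 2 it has an
equivariant solution $\bar y''(t)$ on a box $J'\subseteq J$. If
$i\notin U_j$, then $G[J_i']$ fixes $y_j''(t)$, because $y_j''(t)$ does not
depend on $t_i$. Choose $t\in J'$ and $g\in G[J]$ with $gt=p$. Then
$\bar y'=g\bar y''(t)$ satisfies $\varphi(\bar y',f(\bar b))$. For
$i\notin U_j$, the element $y'_j$ is fixed by $G[gJ_i']$, and $p_i\in gJ_i'$.
This proves Claim 3.

\bigskip

We can now build the universe. For a free model $M$, let $M^\circ$ be the set
of elements which have a support inside $\Lambda\times\{0\}$. It is an
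elementary submodel containing $c$ and all $a_{(\xi,0)}$. Any $\kappa$ of its
elements have a common support inside $\Lambda\times\{0\}$. We construct a
continuous chain of extensions $(M_\alpha:\alpha<\kappa^+)$. To pass from
$M_\alpha$ to $M_{\alpha+1}$, we carry out all the following tasks one after
another, taking unions at limits.

First, consider a pair $\fA\equiv\fB$ of NIP models with at most $\kappa$
symbols and with codes in $M_\alpha^\circ$. When the pair first appears, fix a
common support $S_0\subseteq\Lambda\times\{0\}$ of its codes and start with the
empty map. At this stage and at each later stage $\beta$, apply Claim 3 to the
current map and then to the inverse of the result. This puts $\fB^{M_\beta}$
into the domain and $\fA^{M_\beta}$ into the range.

Second, consider a family of at most $\kappa$ sets $s\in M_\alpha^\circ$ with
the finite intersection property. Let $S_0\subseteq\Lambda\times\{0\}$ be a
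common support and let $H=G_{(S_0)}$. Apply Claim 1 to constants $y_{gH}$, one
for each coset, and to the sentences $y_{gH}\in gs$. Its assumption holds,
because a choice function of $\fV$ picks from any finite intersection of the
sets $gs$ an element fixed by $gHg^{-1}$. The value of $y_H$ has support $S_0$
and lies in every $s$.

Let $M=\bigcup_{\alpha<\kappa^+}M_\alpha$, and let ${}^*V$ be the bounded part
of $M^\circ$. The second kind of task makes ${}^*V$ $\kappa$--saturated. For a
pair as in (a), the first kind gives an isomorphism $f:\fB^M\to\fA^M$ which
commutes with $G_{(S_0)}$. If $S$ is a support of $y$, then $S\cup S_0$ is a
support of $f(y)$, and the same is true of $f^{-1}$. So $f$ restricts to an
isomorphism from $\fB^{M^\circ}$ onto $\fA^{M^\circ}$. This proves (a).

Suppose that $\IP_{\aleph_0}$ holds. By Lemma 1(b), ${}^*\N$ is then the union
of a chain of small sets. The $\kappa^{++}$ integers $a_{(\xi,0)}$ are
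distinct, since the small set $\{a_q\}$ ignores every $p\neq q$. A support of a
small set meets at most $\kappa$ lines, so the set contains at most $\kappa$ of
these integers. But the union of a chain of sets of size at most $\kappa$ has
size at most $\kappa^+$. This contradiction proves (b).\epf

If $T$ is monadically NIP, then (3) holds in the universe of Theorem 2, and (4)
follows by (R). The proof of the Main Theorem is complete.

\bigskip

\noindent{\bf Remark:}\quad In the universe of Theorem 2, every internally
presented NIP model in a finite language realizes all second--order types
consistent with it, by (R). This covers colored linear orders, trees, real
closed fields, $p$--adically closed fields and all stable models. So all these
instances of the Jin--Shelah condition together do not imply
$\IP_{\aleph_0}$, whatever amount of saturation is assumed.

\section{The applications}

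In this section the models carry no colors. The first application reduces the
isomorphism property to one complete theory, namely true arithmetic
$\Th(\N)$, in the language $\{0,1,+,\cdot,<\}$.

\begin{application}
$\IP_\kappa$ holds if and only if ${}^*V$ is $\kappa$--saturated and every
internally presented model of $\Th(\N)$ is isomorphic to ${}^*\N$.
\end{application}

\pf Necessity is clear, since $\IP_\kappa$ implies $\kappa$--saturation [Sc1].
For sufficiency we verify (C). The difficulty is that the isomorphisms we are
given need not respect the height $c$.

Let $\fN$ be an internally presented model of $\Th(\N)$. Internal induction
shows that the numerals embed ${}^*\N$ onto an initial segment of $\fN$, which
we identify with ${}^*\N$. It also shows that the sequences coded in $\fN$ with
length in ${}^*\N$ are exactly the internal $^*$finite sequences from $\fN$.
Let $K(\fN)$ be the set of $c\in\fN$ for which there is no chain of
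$\fN$--coded sequences, of lengths at most $c$, in which every element of $\fN$
occurs. This is an initial segment of $\fN$. Its definition mentions only the
structure $\fN$, so isomorphisms preserve it. An element $c\in{}^*\N$ is
outside $K(\fN)$ exactly when the base set of $\fN$ has an exhaustive chain of
height $c$.

Put $K=K({}^*\N)$. If $\fN$ is internally countable, then $K(\fN)=K$. Indeed,
an internal bijection from ${}^*\N$ onto $\fN$ shows that
$K(\fN)\cap{}^*\N=K$, and its initial segments form a chain which shows that
$K(\fN)\subseteq{}^*\N$.

\bigskip

{\bf Claim:}\quad $K$ has no infinite element.

Proof of Claim:\quad We use a variant of Kripke's flexible predicates [K]. Let
$\gamma(x)$ define in $\N$ a $1$--generic set $Z$; such arithmetical sets exist
[Jo]. Thus, for every computably enumerable set $W$ of binary strings, some
initial segment of $Z$ either lies in $W$ or has no extension in $W$. Let
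$\sigma_n$ be the conjunction of the first $n$ true sentences. Let $W_n$ be the
set of strings $s$ such that $\sigma_n$ refutes the statement that
$\gamma(0),\ldots,\gamma(|s|-1)$ have the truth values given by $s$. Since
$\sigma_n$ is true, no initial segment of $Z$ lies in $W_n$. So an initial
segment, say of length $d_n$, has no extension in $W_n$. By compactness, for
$e=0,1$ there is a countable model $\fN_{n,e}$ of $\sigma_n$ in which
$\gamma(i)$ has truth value $e$ for every numeral $i\geq d_n$.

Suppose $c\in K$ is infinite. Transfer these sequences, and use overspill to
find an infinite $n$ with $d_n\leq c$. Then $\fN_{n,0}$ and $\fN_{n,1}$ are
internally countable models of $\Th(\N)$. By hypothesis there is an isomorphism
$g:\fN_{n,0}\to\fN_{n,1}$, and it maps $K$ onto $K$. Let $x$ be the larger of
$c$ and $g^{-1}(c)$. Both $x$ and $g(x)$ lie in $K\subseteq{}^*\N$ and are at
least $d_n$. So $\gamma(x)$ fails in $\fN_{n,0}$, while $\gamma(g(x))$ holds in
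$\fN_{n,1}$. This contradiction proves the claim.

\bigskip

Now let $\fM$ be a model of $\Th(\N)$ with base set $V_n$. Since
${}^*\fM\cong{}^*\N$, the set $K({}^*\fM)$ has no infinite element. So
${}^*V_n$ has an exhaustive chain of every infinite height. Thus (C) holds, and
Lemma 1(c) gives $\IP_\kappa$.\epf

For hereditary classes of graphs the dichotomy of the Main Theorem holds
without colors. Let $\mathcal C$ be a class of finite graphs closed under
isomorphism and induced subgraphs. Let $T_{\mathcal C}$ be the universal theory
of the graphs whose finite induced subgraphs all lie in $\mathcal C$.

\begin{application}
For every infinite cardinal $\kappa$ the following are equivalent:

(1) Some model of $T_{\mathcal C}$ has the independence property.

(2) $\IP_\kappa$ holds in every $\kappa$--saturated universe in which any two
elementarily equivalent internally presented models of $T_{\mathcal C}$ are
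isomorphic.
\end{application}

\pf If (1) fails, then Theorem 2 refutes (2). Assume (1). Models of
$T_{\mathcal C}$ are induced subgraphs of ultraproducts of members of
$\mathcal C$, so $\mathcal C$ is not monadically NIP (see [BL2, \S 2]). Dreier,
M\"ahlmann and Toru\'nczyk [DMT] proved that such a hereditary class interprets
all finite graphs. That is, there are fixed formulas without parameters such
that every finite graph is isomorphic to the graph they define in some member
of $\mathcal C$. Compose this with the usual coding of relational models by
graphs [Ho, \S 5.5]. We obtain fixed formulas which define a copy of any given
finite $\fS(D,k)$ in some member of $\mathcal C$.

Fix $n$, and let $k\in\N$. Take an ultraproduct of these members of
$\mathcal C$, with $D$ ranging over the nonempty finite subsets of $V_n$, by an
ultrafilter containing every set $\{D:v\in D\}$. This is a model of
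$T_{\mathcal C}$ of size at most $2^{|V_n|}$. In it the formulas define a copy
of $\fS(D',k)$ for some $D'\supseteq V_n$. All these graphs have copies in one
$V_m$, independent of $k$. By transfer, for every infinite $c$ there is an
internally presented model of $T_{\mathcal C}$ in which the formulas define an
internal copy of $\fS(D',c)$, for some $D'\supseteq{}^*V_n$. In a universe as
in (2), Lemma 1(a) and (R) give an exhaustive chain for $D'$. So (C) holds, and
Lemma 1(c) applies.\epf

For example, bipartite graphs carry the full strength of the isomorphism
property, and planar graphs do not.

One might expect that the independence property is the dividing line for all
theories without colors. The last application shows that it is not. The theory
of infinite atomic Boolean algebras is complete and has the independence
property.

\begin{application}
For every infinite cardinal $\kappa$ there is a $\kappa$--saturated nonstandard
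universe in which all infinite internal atomic Boolean algebras are isomorphic,
and $\IP_{\aleph_0}$ fails.
\end{application}

\pf Let $W$ be a set containing every element of $V$ and every finite subset of
$\kappa$, and put $\lambda=|W|$. Let $\fW$ be the model on $W$ with symbols for
all elements, relations and functions. Bounded parts of its elementary
extensions are defined as before. Let $N\succ\fW$ be special and
$\lambda^{++}$--saturated. Infinite models definable in $N$ are special of
cardinality $|N|$, so they are isomorphic when they are elementarily equivalent
(see [CK, \S 5.1] and [R]).

We use $N$ to define a limit ultrapower $E(D)$ of an arbitrary model $D$. Its
elements are represented by pairs $[h,x]$, with $h:W\to D$ and $x\in N$. A
relation $R$, including equality, holds of $[h_1,x_1],\ldots,[h_r,x_r]$ if
\[(x_1,\ldots,x_r)\in\{\bar w:D\models R(h_1(w_1),\ldots,h_r(w_r))\}^N.\]
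Since $\fW$ has a pairing function, \L o\'s's theorem holds. So $D\prec E(D)$
through the constant functions, and $E(\fW)\cong N$. Also $E(D)$ realizes every
finitely satisfiable set $\{\pi_\beta(y):\beta<\kappa\}$ of formulas over $D$.
To see this, let $h(w)$ satisfy $\pi_\beta$ for all $\beta\in w$ when
$w\subseteq\kappa$ is finite, and take $x$ in all the sets
$\{w:\beta\in w\}^N$.

Let $E^\alpha$ be the $\alpha$--th iterate of $E$, with unions at limits, and
put $M_\alpha=E^\alpha(\fW)$. Then $M_{\alpha+\beta}=E^\beta(M_\alpha)$. These
operations commute with expansions by new predicates. They also act on
elementary embeddings, by $E(e)[h,x]=[e\circ h,x]$. The range of $E^\beta(e)$
is the interpretation of a predicate for the range of $e$. For
$\gamma=\alpha+\beta$, let $K_\alpha^\gamma$ be the interpretation in
$M_\gamma=E^\beta(M_\alpha)$ of a predicate for the standard integers of
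$M_\alpha$. It is an initial segment of the integers of $M_\gamma$, and
$K_\alpha^\gamma\cap M_\alpha=\N$.

Call $\alpha$ {\em good} if all infinite atomic Boolean algebras which are
elements of $V^{M_\alpha}$ are isomorphic. The ordinal $1$ is good. If $\alpha$
is good, we can name a system of such isomorphisms by one predicate and apply
$E^\beta$. This gives:

\begin{quote}
$(**)$\quad if $\alpha\leq\gamma$ and $\alpha$ is good, then all atomic Boolean
algebras of $M_\gamma$ whose number of atoms is not in $K_\alpha^\gamma$ are
isomorphic.
\end{quote}

\noindent In particular, a limit of good ordinals is good.

\bigskip

{\bf Claim:}\quad If $\delta$ is good, then so is $\gamma=\delta\cdot\omega$.

Proof of Claim:\quad Put $F=E^\delta$ and $L_n=K_{\delta\cdot n}^\gamma$. Then
$M_\gamma=F^\omega(M_{\delta\cdot n})$ for every $n$. Let
$\iota:\fW\to M_\delta$ be the inclusion. Then $j=F^\omega(\iota)$ is an
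elementary embedding of $M_\gamma$ into itself. Every member of a finite set in
the range of $\iota$ is in the range of $\iota$. This is a first--order fact
about the pair of models, so $j$ maps every $^*$finite set $z$ {\em onto}
$j(z)$. Next, $j=F^\omega(F^n(\iota))$, and the embedding
$F^n(\iota):M_{\delta\cdot n}\to M_{\delta\cdot(n+1)}$ maps $\N$ onto $\N$.
Hence $j$ maps $L_n$ onto $L_{n+1}$.

The set $L_0$ contains all integers of $M_\gamma$, and $\bigcap_nL_n=\N$. So an
infinite integer $b$ lies in $L_n\smallsetminus L_{n+1}$ for some $n$. Then
$b=j^n(b')$ with $b'\notin L_1$. The map $j^n$ is an isomorphism from the
internal algebra with $b'$ atoms onto the internal algebra with $b$ atoms. Thus
every infinite atomic Boolean algebra of $M_\gamma$ is isomorphic to one whose
number of atoms is not in $L_1$. The claim now follows from $(**)$.

\bigskip

By induction, every ordinal power of $\omega$ is good. In particular $\kappa^+$
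is good. Let ${}^*V$ be the bounded part of $M_{\kappa^+}$. It is
$\kappa$--saturated, and its infinite atomic Boolean algebras are isomorphic.

To refute (C), we show by induction on $\gamma\geq1$ that a $^*$finite set of
$M_\gamma$ with size in $K_1^\gamma$ contains at most $\lambda$ elements of
$M_1$. For $\gamma=1$ the set is finite, and limit stages are trivial. Such a
set in $M_{\gamma+1}$ has the form $[h,x]$, where every $h(w)$ is such a set in
$M_\gamma$. Any element of $M_1$ belonging to it belongs to one of the
$\lambda$ sets $h(w)$, and this completes the induction.

Since $E$ realizes countable types, $K_1^{\kappa^+}$ has an infinite element
$c$. An exhaustive chain of height $c$ for ${}^*\N$ would cover the integers of
$M_1$ by a chain of sets of size at most $\lambda$. But $M_1$ has at least
$\lambda^{++}$ integers. So (C) fails, and so does $\IP_{\aleph_0}$ by Lemma
1(b).\epf

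\noindent{\bf Remarks:}\quad (1) A familiar consequence of $\IP_{\aleph_0}$ is
that any two infinite internal sets admit a bijection under which their
internal subsets correspond. Such a bijection is the same thing as an
isomorphism of their internal power set algebras. By Application 3, this
consequence is strictly weaker than $\IP_{\aleph_0}$, even together with
$\kappa$--saturation.

(2) We have not classified the complete theories whose uncolored models carry
the full strength of the isomorphism property. The independence property is
necessary by Theorem 2, and it is not sufficient by Application 3. We do not
know whether $\Th(\N)$ can be replaced in Application 1 by an arbitrary
completion of Peano arithmetic, with the hypothesis that all its internally
presented models are isomorphic.

\end{document}
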